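\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newtheorem{ass}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\newtheorem{coro}{Corollary}
\newtheorem{thm}{Theorem}

\begin{document}

\title{A short proof of bounded convergence in heterogeneous networks of piecewise smooth systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
DeLellis, di Bernardo and Liuzza showed that networks of nonidentical, piecewise smooth QUAD Affine systems synchronize up to a bounded error, and they gave explicit bounds. We derive their main theorem and its three companions from one scalar differential inequality, without generalized gradients, set-valued Lie derivatives or error equations. The statement needs one correction. Its constants are valid when distances are measured in the norms defined by the QUAD weights, so it holds as printed when the weights are multiples of the identity. For general weights, each of its two Euclidean bounds can fail. We give counterexamples and prove a Euclidean form that holds for all weights.
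\end{abstract}

\section{Introduction}
Coupled agents with different dynamics cannot usually agree exactly, so the natural goal is a bound on their asymptotic disagreement. A standard model consists of $N\ge2$ systems with states $x_i\in\R^n$, evolving according to
\begin{equation}\label{net}
\dot x_i=h_i(t,x_i)+g_i(t,x_i)-c\sum_{j\ne i}a_{ij}\,\eta(t,x_i-x_j),\qquad i=1,\dots,N.
\end{equation}
Here $c>0$ is the coupling strength, the $a_{ij}=a_{ji}\ge0$ describe a connected graph, and the coupling function $\eta$ is odd in its second argument. The fields $h_i$ satisfy a one-sided Lipschitz (QUAD) condition and the $g_i$ are bounded. All these functions may be discontinuous.

Bounded synchronization of nonidentical nodes has been studied under many hypotheses, see for instance \cite{MBA,PL,ZHL,ZZYL}. The result considered here is Theorem~1 of DeLellis, di Bernardo and Liuzza \cite{DDL}.\footnote{Numbering, and all comments on \cite{DDL}, refer to the arXiv text of April 2014.} It treats piecewise smooth nodes and partial state coupling, for every $c>0$ and without assuming bounded trajectories. Its proof consists of two set-valued Lyapunov computations, and the other three theorems of \cite{DDL} require four more.

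Among later arguments, Chen \cite{Ch} gives a short one for autonomous nodes coupled through the whole state. It does not address Filippov solutions, and its bound involves the vector fields along the unknown trajectory. Coraggio, DeLellis and di Bernardo \cite{CDD} obtain boundedness from semipassivity. They then use a separate Lyapunov argument to prove exact synchronization under an added discontinuous coupling.

This note makes three contributions.
\begin{enumerate}
\item The state and the synchronization error are treated as the cases $\theta=0$ and $\theta=1$ of the variable $x_i-\theta\bar x$, where $\bar x$ is the average state. A single estimate then replaces all six computations. Coupled and uncoupled coordinates need not be separated.
\item The estimate is proved for ordinary, single-valued functions. It passes to Filippov solutions because a closed half-space contains the closed convex hull of each of its subsets.
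\item We show that Theorems 1 and 2 of \cite{DDL} are false as printed for general weights. We prove their convergence claims in full, and their error bounds with the same constants in weighted norms. Theorems 3 and 4 of \cite{DDL} need no correction.
\end{enumerate}

The individual ingredients are known. The quadratic functions and the reference points $0$ and $\bar x$ come from \cite{DDL}. Lemma~\ref{half} is a form of a classical observation of Filippov \cite[\S15]{Fi}. The freedom to subtract a term common to all nodes is used in \cite{Ch,LC}. The scalar inequality is the usual robustness estimate of contraction theory \cite{DJB,LS}, whose seminorm version is developed in \cite{JCB}. The appearance of a condition number in ultimate bounds is also standard \cite[\S4.8]{Kh}.

Section~\ref{s2} deals with discontinuities, and Section~\ref{s3} proves the basic estimate. Linear and nonlinear coupling are treated in Sections~\ref{s4} and~\ref{s5}. Section~\ref{s6} contains an application and the counterexamples, and Section~\ref{s7} concludes.

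\section{Piecewise smooth vector fields}\label{s2}
We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm. For $P=\mathrm{diag}\{p_k\}>0$ and a vector $y$ made of one or more blocks $y_i\in\R^n$, set
\[
|y|_P^2=\frac1{\|P\|}\sum_i y_i^TPy_i,\qquad \kappa_P=\frac{\max_kp_k}{\min_kp_k}.
\]
Then
\begin{equation}\label{norms}
|y|_P\le\|y\|\le\sqrt{\kappa_P}\,|y|_P .
\end{equation}

As in \cite{DDL}, each of $h_i,g_i,\eta$ is continuous or piecewise smooth. We use only that, for each $t$, it is locally bounded and is continuous outside a closed null set. A \emph{solution} of $\dot x=F(t,x)$ is a locally absolutely continuous curve such that, for almost every $t$,
\[
\dot x\in\mathcal F[F](t,x)=\bigcap_{\delta>0}\ \bigcap_{S\ \mathrm{null}}\overline{\mathrm{co}}\,\{F(t,x'):\|x'-x\|<\delta,\ x'\notin S\}.
\]
Asymptotic statements concern solutions defined for all $t\ge0$.

The hypotheses of \cite{DDL} are imposed on all elements of the Filippov sets of $h_i,g_i,\eta$. We replace each of these functions by the element of least norm of its Filippov set. This keeps $\eta$ odd. It changes the right-hand side of \eqref{net} only on a null set of states, so it leaves the solutions unchanged. We may therefore state every hypothesis pointwise, for single-valued functions.

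\begin{defi}
Let $P>0$ and $W$ be diagonal. A field $h$ is QUAD$(P,W)$ if
\[
(z-z')^TP\,[h(t,z)-h(t,z')]\le(z-z')^TW(z-z')\qquad\text{for all }t,z,z'.
\]
The sum of such a field and a bounded one is called QUAD Affine.
\end{defi}

\begin{lemma}\label{half}
Let $F(t,\cdot)$ be locally bounded, $V$ continuously differentiable, $\beta$ continuous and $\Omega$ open. Suppose that $\nabla V(x)^TF(t,x)\le\beta(x)$ for all $t$ and all $x\in\Omega$. Then every solution satisfies $\frac{d}{dt}V(x(t))\le\beta(x(t))$ for almost every $t$ with $x(t)\in\Omega$.
\end{lemma}
\begin{proof}
Fix $t$, $x\in\Omega$ and $\nu>0$. By continuity and local boundedness, $F(t,x')$ lies in the closed half-space $\{v:\nabla V(x)^Tv\le\beta(x)+\nu\}$ for all $x'$ near $x$. Hence so does $\mathcal F[F](t,x)$. Let $\nu\to0$ and apply the chain rule.
\end{proof}

\section{Network model and basic estimate}\label{s3}
Let $\bar x=\frac1N\sum_ix_i$ and $e_i=x_i-\bar x$, and let $x$ and $e$ be the stacked vectors. For every weight $P$,
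\begin{equation}\label{pyth}
|x|_P^2=|e|_P^2+N|\bar x|_P^2 .
\end{equation}

\begin{defi}
Network \eqref{net} achieves $\epsilon$-bounded convergence if $\limsup_{t\to\infty}\|e(t)\|\le\epsilon$.
\end{defi}

Let $\lambda_2>0$ be the second smallest eigenvalue of the graph Laplacian $L$. Since $L$ is symmetric and its kernel consists of the constant vectors, the spectral theorem gives
\begin{equation}\label{gap}
\sum_{i<j}a_{ij}(v_i-v_j)^2=v^TLv\ge\lambda_2\sum_i(v_i-\bar v)^2,\qquad v\in\R^N.
\end{equation}
Throughout, $\Gamma=\mathrm{diag}\{\gamma_k\}\ge0$ is fixed. For $W=\mathrm{diag}\{w_k\}$ we put
\[
m(c,P,W)=\min_k\,(c\lambda_2p_k\gamma_k-w_k).
\]

\begin{lemma}\label{key}
Let every $h_i$ be QUAD$(P,W)$. Fix $\theta\in\{0,1\}$, set $y_i=x_i-\theta\bar x$, and suppose that $m=m(\theta c,P,W)>0$. Let $\Omega\subseteq\R^{Nn}$ be open, and assume that for all $t$ and all $x\in\Omega$:
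\begin{enumerate}
\item[(a)] $z^TP\eta(t,z)\ge z^TP\Gamma z$ whenever $z=x_i-x_j$;
\item[(b)] the vectors $d_i=h_i(t,\theta\bar x)+g_i(t,x_i)-\theta u$ have norm at most a constant $b$, for some $u=u(t,x)$ independent of $i$.
\end{enumerate}
Put $\rho=\sqrt N\|P\|b/m$. If a solution stays in $\Omega$ during $[t_0,t)$, then
\begin{equation}\label{est}
|y(t)|_P^2-\rho^2\le\exp\Big(-\frac{m(t-t_0)}{\|P\|}\Big)\big(|y(t_0)|_P^2-\rho^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Dividing $P$, $W$ and $m$ by $\|P\|$, we may assume $\|P\|=1$. Let $V(x)=|y|_P^2$, and let $F$ be the right-hand side of \eqref{net}. Since $\theta\sum_iy_i=0$, we have $\nabla_{x_i}V=2Py_i$ and $\sum_iy_i^TP\theta u=0$. Pairing the two ends of each edge, we get on $\Omega$
\begin{align*}
\tfrac12\nabla V^TF
&=\sum_iy_i^TP\,[h_i(t,x_i)-h_i(t,\theta\bar x)]\\
&\qquad-c\sum_{i<j}a_{ij}(x_i-x_j)^TP\eta(t,x_i-x_j)+\sum_iy_i^TPd_i\\
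&\le\sum_iy_i^T(W-\theta c\lambda_2P\Gamma)\,y_i+\sqrt N\,b\,|y|_P\\
&\le-m|y|_P^2+m\rho\,|y|_P\ \le\ \tfrac m2(\rho^2-V).
\end{align*}
In the first inequality, the first sum is bounded by the QUAD condition. The second is bounded by (a) and by \eqref{gap} in each coordinate; when $\theta=0$, only its sign is used. The third is bounded by Cauchy--Schwarz and $|d_i|_P\le b$. The last line uses \eqref{norms} and $2\rho|y|_P\le\rho^2+V$.

By Lemma~\ref{half}, $\frac d{dt}(V-\rho^2)\le-m(V-\rho^2)$ almost everywhere on $[t_0,t)$. Integration gives \eqref{est}.
\end{proof}

\section{Convergence under linear coupling}\label{s4}
In this section $\eta(t,z)=\Gamma z$, so condition (a) holds everywhere.

\begin{ass}\label{a1}
There are constants $\bar M>0$ and $\bar h_0$ with $\|g_i(t,z)\|\le\bar M$ and $\|h_i(t,0)\|\le\bar h_0$ for all $i,t,z$. There is also a pair $(P,W)$ with $W<0$ such that every $h_i$ is QUAD$(P,W)$. Any such pair is called admissible.
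\end{ass}

This is Assumption 1 of \cite{DDL}, with the matrices $W_i<0$ of the individual nodes replaced by their entrywise maximum.

Take two admissible pairs $(Q,W_Q)$ and $(P,W)$, possibly equal, and set
\[
R=\frac{\sqrt N\,\|Q\|\,(\bar M+\bar h_0)}{-\lambda_{\max}(W_Q)}.
\]
Let $\mathcal B\subseteq\R^n$ be any open set containing the ellipsoid $E=\{z:\sqrt N|z|_Q\le R\}$, and set
\begin{equation}\label{eps2}
h_{\max}=\sup_{i,\ t\ge0,\ z\in\mathcal B}\|h_i(t,z)\|,\qquad
\epsilon_2=\frac{\sqrt N\,\|P\|\,(\bar M+h_{\max})}{m(c,P,W)}.
\end{equation}

\begin{thm}\label{t1}
Under Assumption~\ref{a1}, for every $c>0$, every solution satisfies
\[
\limsup_{t\to\infty}|e(t)|_Q\le R,\qquad\limsup_{t\to\infty}|e(t)|_P\le\epsilon_2 .
\]
In particular, the network achieves $\epsilon$-bounded convergence with
\[
\epsilon=\min\{\sqrt{\kappa_Q}\,R,\ \sqrt{\kappa_P}\,\epsilon_2\}.
\]
\end{thm}
\begin{proof}
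\textbf{Step 1.} Apply Lemma~\ref{key} to $(Q,W_Q)$ with $\theta=0$, $\Omega=\R^{Nn}$ and $b=\bar M+\bar h_0$. The state is bounded and $\limsup|x|_Q\le R$. By \eqref{pyth}, this proves the first bound. It also shows that $\bar x(t)$ approaches the compact set $E$, so $\bar x(t)\in\mathcal B$ for all large $t$.

\textbf{Step 2.} We may assume $h_{\max}<\infty$. Apply Lemma~\ref{key} to $(P,W)$ with $\theta=1$, $\Omega=\{x:\bar x\in\mathcal B\}$, $u=0$ and $b=\bar M+h_{\max}$. This proves the second bound. The Euclidean statement follows from \eqref{norms}.
\end{proof}

Theorem 1 of \cite{DDL} asserts that $\limsup\|e\|\le\min\{\bar\epsilon_1,\bar\epsilon_2\}$. There $\bar\epsilon_1=2R$, and $\bar\epsilon_2$ is \eqref{eps2} with $\mathcal B=\{\|z\|<R\}$ and with the denominator
\[
\min\Big\{c\lambda_2\min_{\gamma_k>0}p_k\gamma_k-\max_{\gamma_k>0}w_k,\ -\max_{\gamma_k=0}w_k\Big\}\ \le\ m(c,P,W).
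\]
Both are evaluated at optimal weights $Q^*$ and $P^*$. Since Theorem~\ref{t1} holds for all admissible pairs, it holds for these.

\begin{coro}\label{c1}
Let Assumption~\ref{a1} hold and let $c>0$.
\begin{enumerate}
\item For arbitrary weights, $\limsup|e|_{Q^*}\le\bar\epsilon_1/2$ and $\limsup|e|_{P^*}\le\bar\epsilon_2$, provided that the ball of radius $R$ defining $h_{\max}$ is taken in the norm $|\cdot|_{Q^*}$.
\item With no change of norms, $\limsup\|e\|\le\bar\epsilon_1$ if $\kappa_{Q^*}\le4$, and $\limsup\|e\|\le\bar\epsilon_2$ if $\kappa_{Q^*}<N$ and $\kappa_{P^*}=1$.
\end{enumerate}
In particular, \cite[Theorem 1]{DDL} holds as printed when the weights are multiples of the identity.
\end{coro}
\begin{proof}
The ball $\{|z|_Q<R\}$ contains $E$ because $N\ge2$. The ball $\{\|z\|<r\}$ contains $E$ when $r>R\sqrt{\kappa_Q/N}$. Now apply Theorem~\ref{t1}.
\end{proof}

\begin{rema}
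The proof in \cite{DDL} shows that a weighted quadratic function decreases outside a Euclidean ball, and concludes that this ball attracts the solutions. But the sublevel sets are ellipsoids, and a solution can leave the ball while the function decreases. Section~\ref{s6} shows that this does happen.
\end{rema}

When the nodes differ only in their bounded parts, $W$ need not be negative.

\begin{ass}\label{a2}
All the $h_i$ equal one QUAD$(P,W)$ field $h$, and $\|g_i(t,z)\|\le\bar M$ for all $i,t,z$.
\end{ass}

\begin{thm}\label{t2}
Let Assumption~\ref{a2} hold, with $w_k<0$ whenever $\gamma_k=0$. If $c>0$ and $c>w_k/(\lambda_2p_k\gamma_k)$ whenever $\gamma_k>0$, then
\[
\limsup_{t\to\infty}|e(t)|_P\le\frac{\sqrt N\,\|P\|\,\bar M}{m(c,P,W)}.
\]
The network achieves $\epsilon$-bounded convergence with $\epsilon$ equal to $\sqrt{\kappa_P}$ times this bound.
\end{thm}
\begin{proof}
See Appendix~\ref{appA}.
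\end{proof}

The threshold on $c$ is no larger than that of \cite[Theorem 2]{DDL}. The Euclidean bound stated there lacks the factor $\sqrt{\kappa_P}$.

\section{Convergence under nonlinear coupling}\label{s5}
As in \cite{DDL}, the weights are now the identity, so all the norms are Euclidean. The matrix $\Gamma$ plays the role of the matrix called $\Upsilon$ there.

\begin{ass}\label{a3}
There is $e_{\max}\in(0,\infty]$ such that $z^T\eta(t,z)\ge z^T\Gamma z$ for all $t$ and all $\|z\|\le e_{\max}$.
\end{ass}

Since $\|x_i-x_j\|\le\sqrt2\,\|e\|$, condition (a) holds on the open set
\[
\Omega_0=\{x:\sqrt2\,\|e\|<e_{\max}\}.
\]

\begin{thm}\label{t3}
Let Assumptions~\ref{a1} and~\ref{a3} hold, with $(I,W)$ admissible. Define $R$ and $\epsilon_2$ using this pair and $\mathcal B=\{\|z\|<r\}$, where $r>\max\{R,\|x(0)\|\}$. If $h_{\max}<\infty$ and $\max\{\|e(0)\|,\epsilon_2\}\le e_{\max}/2$, then
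\[
\limsup_{t\to\infty}\|e(t)\|\le\min\{R,\epsilon_2\}.
\]
\end{thm}
\begin{proof}
The solution starts in $\Omega=\Omega_0\cap\{\|\bar x\|<r\}$. Until it leaves this set, both applications of Lemma~\ref{key} in the proof of Theorem~\ref{t1} are valid on $\Omega$. They give
\[
\|x(t)\|\le\max\{\|x(0)\|,R\}<r,\qquad\|e(t)\|\le\max\{\|e(0)\|,\epsilon_2\}\le e_{\max}/2 .
\]
At a finite exit time these bounds would place the state inside the open set $\Omega$, which is impossible. So the solution never leaves $\Omega$, and we may let $t\to\infty$ in \eqref{est}.
\end{proof}

\begin{thm}\label{t4}
Let Assumptions~\ref{a2} and~\ref{a3} hold with $P=I$, and let $m=m(c,I,W)>0$. If $\max\{\|e(0)\|,\sqrt N\bar M/m\}\le e_{\max}/2$, then
\[
\limsup_{t\to\infty}\|e(t)\|\le\sqrt N\bar M/m .
\]
\end{thm}
\begin{proof}
See Appendix~\ref{appB}.
\end{proof}

\begin{rema}
These statements contain Theorems 3 and 4 of \cite{DDL}. Take $b=\bar M+h_{\max}$ or $b=\bar M$, respectively. The hypotheses there make every $c\lambda_2\gamma_k-w_k$ positive and at least $2\sqrt Nb/e_{\max}$. This follows from their hypothesis (ii) when $\gamma_k=0$, and from their threshold on $c$ when $\gamma_k>0$. Hence $\sqrt Nb/m\le e_{\max}/2$.
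\end{rema}

\section{Applications and counterexamples}\label{s6}
\subsection{Ikeda systems}
Consider the scalar nodes $\dot x_i=-\alpha_ix_i+\beta_i\sin x_i(t-\tau_i)$ studied in \cite{DDL}, with $\alpha_i,\beta_i>0$ and linear coupling $\Gamma=1$. Along a given solution the delayed term is a bounded function of time, which we take as $g_i$. Let $P=Q=1$ and let $\mathcal B$ shrink to $E$. For all delays and all $c>0$, Theorem~\ref{t1} gives
\[
\limsup_{t\to\infty}\|e(t)\|\le\sqrt N\,\beta_{\max}\min\Big\{\frac1{\alpha_{\min}},\ \frac{1+\alpha_{\max}/\alpha_{\min}}{\alpha_{\min}+c\lambda_2}\Big\}.
\]

\subsection{A node with an anisotropic weight}\label{node}
Both counterexamples have $N=n=2$, $a_{12}=1$ and $\Gamma=I$. For $K\ge1$ and a smooth periodic function $s$, let
\[
P=Q=\begin{bmatrix}1&0\\0&K^{-2}\end{bmatrix},\qquad
h(t,z)=P^{-1}\begin{bmatrix}-1&-s(t)\\s(t)&-1\end{bmatrix}z .
\]
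Since $z^TPh(t,z)=-\|z\|^2$, the pair $(P,-I)$ is admissible. We have $\bar h_0=0$, $\kappa_P=K^2$ and $R=\sqrt2\,\bar M$. Optimizing over other pairs can only lower the bounds of \cite{DDL}, so it suffices to violate them for this pair.

\begin{lemma}\label{orbit}
For $\ell\ge0$ and $q<K/(1+\ell)$, there is a smooth $1$-periodic $s$ such that
\[
\dot\xi=h(t,\xi)-\ell\xi+[1,0]^T
\]
has a $1$-periodic solution whose second coordinate satisfies $\xi^{(2)}(0)>q$.
\end{lemma}
\begin{proof}
With $\xi=\varrho\,[\cos\phi,\ K\sin\phi]^T$ and $\psi=1+\ell+(K^2-1)\sin^2\phi$, the equation becomes
\[
\dot\varrho=-\psi\varrho+\cos\phi,\qquad
\dot\phi=Ks-(K^2-1)\sin\phi\cos\phi-\frac{\sin\phi}{\varrho}.
\]
Choose a smooth $1$-periodic $\phi:\R\to[0,\pi/2]$ that equals $\pi/2$ at the integers and vanishes at distance more than $\delta<1/2$ from them. The first equation has the positive periodic solution
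\[
\varrho(t)=\int_{-\infty}^t\exp\Big(-\int_\tau^t\psi\Big)\cos\phi(\tau)\,d\tau .
\]
Define $s$ by the second equation. By dominated convergence, $\xi^{(2)}(0)=K\varrho(0)$ tends to $K/(1+\ell)$ as $\delta\to0$.
\end{proof}

\subsection{Failure of the first printed bound}
Take $h_1=h_2=h$ and $g_1=-g_2=[1,0]^T$, and use Lemma~\ref{orbit} with $\ell=2c$. Then $x_1=-x_2=\xi$ solves \eqref{net}, and $\|e\|>\sqrt2\,q$ at every integer time. With $K=10$, $c=1/2$, $q=4$ and $\bar M=2$,
\[
\limsup_{t\to\infty}\|e(t)\|>4\sqrt2=2R\ge\bar\epsilon_1 .
\]
This contradicts \cite[Theorem 1]{DDL}. It also contradicts \cite[Theorem 2]{DDL}, whose bound here is less than $R$.

Now take $\bar M=1$, and let $c\to0$ and $q\to K$. The lower bound $\sqrt2\,q$ tends to $\sqrt{\kappa_Q}\,R$. Thus the factor $\sqrt{\kappa_Q}$ in Theorem~\ref{t1} and the factor $\sqrt{\kappa_P}$ in Theorem~\ref{t2} are both sharp.

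\subsection{Failure of the second printed bound}
Fix $0<r<K$. Use Lemma~\ref{orbit} with $\ell=0$ and $q=r$, and put $v_0=\xi^{(2)}(0)-r>0$. Let $\sigma\ge0$ be a sum of smooth pulses of integral $1$, supported in the intervals $[j^2,j^2+2^{-j}]$, $j\ge1$. Take
\[
g_1=g_2=[1,0]^T,\qquad h_2=h,\qquad h_1=h-\sigma(t)\,\big[0,\ \max\{z^{(2)}-r,0\}\big]^T .
\]
The added term preserves the QUAD condition and vanishes on $\{\|z\|<r\}$. If $h_{\max}$ is computed on this ball, then \eqref{eps2} tends to $0$ as $c\to\infty$.

Fix any $c>0$ and any solution. The solution is bounded, by Step 1 of Theorem~\ref{t1}. Between pulses, $(x_1-\xi,x_2-\xi)$ solves the unforced linear network, so it decays exponentially by Lemma~\ref{key} with $\theta=0$ and $b=0$. The gaps between pulses grow, hence $x_i(j^2)\to\xi(0)$ for $i=1,2$.

During the $j$th pulse, all terms other than the pulse are bounded uniformly in $j$. So $x_2$ moves by $O(2^{-j})$, while $v=x_1^{(2)}-r$ satisfies $\dot v=-\sigma\max\{v,0\}+O(1)$ and passes from $v_0+o(1)$ to $v_0\exp(-1)+o(1)$. Therefore
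\[
\limsup_{t\to\infty}\|e(t)\|\ge\big(1-\exp(-1)\big)\,v_0/\sqrt2\qquad\text{for every }c>0 .
\]
With $K=10$, $\bar M=2$ and $r=R=2\sqrt2$, this exceeds $\bar\epsilon_2$ by an arbitrarily large factor when $c$ is large. With $\bar M=1$, it shows that no Euclidean ball of radius less than $R\sqrt{\kappa_Q/N}=K$ can serve as $\mathcal B$.

\section{Conclusions}\label{s7}
The four convergence theorems of \cite{DDL} follow from inequality \eqref{est}, applied to the state or to the error. The inequality controls a weighted norm, and the counterexamples show that the weights cannot be ignored when passing to the Euclidean norm. In Theorem~\ref{t1}, both the first Euclidean bound and the radius required of $\mathcal B$ are sharp. We do not claim that the factor $\sqrt{\kappa_P}$ multiplying $\epsilon_2$ is optimal.

\appendix
\section{Proof of Theorem \ref{t2}}\label{appA}
The hypotheses say that $m(c,P,W)>0$. Apply Lemma~\ref{key} with $\theta=1$, $\Omega=\R^{Nn}$ and $u=h(t,\bar x)$. Then $d_i=g_i(t,x_i)$, so we may take $b=\bar M$. Let $t\to\infty$ in \eqref{est} and use \eqref{norms}. \qed

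\section{Proof of Theorem \ref{t4}}\label{appB}
Apply Lemma~\ref{key} as in Appendix~\ref{appA}, but on $\Omega_0$. Up to the first exit time it gives $\|e(t)\|\le\max\{\|e(0)\|,\sqrt N\bar M/m\}\le e_{\max}/2$. Hence the solution never leaves $\Omega_0$, and we may let $t\to\infty$ in \eqref{est}. \qed

\end{document}
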